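\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\qb}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\begin{document}

\title{A short construction of the rank 2 quantum greedy basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lee, Li, Rupel, and Zelevinsky on
quantum greedy bases. The greedy recurrence is solved by conjugating a
single monomial.
\end{abstract}

\maketitle

\section{Introduction}

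Cluster algebras \cite{FZ} and their quantizations \cite{BZ} come with a
distinguished family of elements, the cluster monomials, and a basic problem
is to complete this family to a natural basis. In rank 2, Lee, Li, and
Zelevinsky \cite{LLZ} gave a solution, the greedy basis, whose elements are
computed by an explicit recurrence. Lee, Li, Rupel, and Zelevinsky then
showed that the recurrence can be quantized. Their theorem was announced in
\cite{LLRZ0} and proved in \cite{LLRZ}.

Later work has related these bases to scattering diagrams. The commutative
greedy basis equals the theta basis of Gross, Hacking, Keel, and Kontsevich
\cite{GHKK}, by \cite{CGMMRSW}. Davison and Mandel \cite{DM} established the
positivity of quantum theta bases in the skew-symmetric case. Tang
\cite{Tang} recently proved the positivity conjecture of \cite{LLRZ} for
quantum greedy elements, taking their existence from \cite{LLRZ}. We know of
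no second proof of the theorem of \cite{LLRZ} in its full generality.

The purpose of this note is to give one which needs only elementary
operations on power series. The single result that we quote is
Theorem~\ref{thm:BZ} below, due to Berenstein and Zelevinsky, which is also
the starting point of \cite{LLRZ}.

\subsection{The commutative greedy basis}

Throughout, $b$ and $c$ are positive integers. The cluster algebra
$\cA(b,c)\subset\QQ(x_1,x_2)$ is the ring generated by the elements $x_m$,
$m\in\ZZ$, where $x_{m+1}x_{m-1}$ equals $x_m^b+1$ for odd $m$ and $x_m^c+1$
for even $m$. For $(a_1,a_2)\in\ZZ^2$, the \emph{greedy element} is
\[
 x[a_1,a_2]=\sum_{p,q\ge0}e(p,q)\,x_1^{-a_1+bp}x_2^{-a_2+cq},
\]
where $e(0,0)=1$ and the other coefficients obey the recurrence
\eqref{eq:rec} below with ordinary binomial coefficients
\cite[Proposition 1.6]{LLZ}. In \cite{LLZ} these elements are constructed by
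counting compatible pairs in Dyck paths. The quantum coefficients cannot be
obtained by weighting this count with powers of the quantum parameter,
because they need not be positive \cite[Section 3]{LLRZ0}.

\subsection{Quantum cluster algebras of rank 2}

We use the conventions of \cite{LLRZ}. Let $\cT$ be the
$\ZZ[v^{\pm1}]$-algebra generated by $X_1^{\pm1}$ and $X_2^{\pm1}$ with
$X_2X_1=v^2X_1X_2$, and let $\cF$ be its skew-field of fractions. The
\emph{cluster variables} $X_m\in\cF$ are determined by
\[
 X_{m+1}X_{m-1}=\begin{cases}v^bX_m^b+1&\text{for $m$ odd,}\\
 v^cX_m^c+1&\text{for $m$ even,}\end{cases}
\]
and they generate the \emph{quantum cluster algebra} $\cA_v(b,c)$ over
$\ZZ[v^{\pm1}]$. Every \emph{cluster} $\{X_m,X_{m+1}\}$ satisfies
$X_{m+1}X_m=v^2X_mX_{m+1}$ and generates a quantum torus $\cT_m$ with basis
\[
 X_m^{(i,j)}=v^{ij}X_m^iX_{m+1}^j\qquad(i,j\in\ZZ).
\]
The basis elements with $i,j\ge0$ are the \emph{cluster monomials}. We drop
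the subscript when $m=1$, so that
\begin{equation}\label{eq:product}
 X^{(i,j)}X^{(k,\ell)}=v^{jk-i\ell}X^{(i+k,j+\ell)}.
\end{equation}
The \emph{bar-involution} of $\cT$ fixes every $X^{(i,j)}$ and replaces $v$
by $v^{-1}$ in the coefficients.

\begin{theorem}[{\cite[Theorem 5.1, Corollary 5.2, Theorem 7.5]{BZ}}]
\label{thm:BZ}
We have $\cA_v(b,c)=\bigcap_{m\in\ZZ}\cT_m=\cT_0\cap\cT_1\cap\cT_2$.
\end{theorem}

Call a nonzero element of $\cA_v(b,c)$ \emph{universally positive} if its
coefficients in every $\cT_m$ belong to $\ZZ_{\ge0}[v^{\pm1}]$. Such an
element is \emph{indecomposable} if it is not a sum of two others.

\subsection{The quantum greedy basis}

For $a=(a_1,a_2)\in\ZZ^2$, a finite or infinite sum is \emph{pointed at $a$}
if it can be written as
\begin{equation}\label{eq:pointed}
 \sum_{p,q\ge0}e(p,q)X^{(-a_1+bp,\,-a_2+cq)}\qquad\text{with }e(0,0)=1.
\end{equation}
For $n\in\ZZ$ and $k\ge0$ put $[n]_+=\max(n,0)$ and
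\[
 [n]_w=\frac{w^n-w^{-n}}{w-w^{-1}},\qquad
 \qb nkw=\prod_{s=1}^k\frac{[n-s+1]_w}{[s]_w}\in\ZZ[w^{\pm1}].
\]
The \emph{greedy recurrence} requires, for all $(p,q)\ne(0,0)$, that
\begin{equation}\label{eq:rec}
 e(p,q)=\begin{cases}
 \displaystyle\sum_{k=1}^p(-1)^{k-1}e(p-k,q)\qb{[a_2-cq]_++k-1}{k}{v^b}
   &\text{if }ca_1q\le ba_2p,\\[3ex]
 \displaystyle\sum_{\ell=1}^q(-1)^{\ell-1}e(p,q-\ell)
   \qb{[a_1-bp]_++\ell-1}{\ell}{v^c}
   &\text{if }ca_1q\ge ba_2p.
 \end{cases}
\end{equation}
The following three statements are Theorem 1.7, Corollary 1.8, and
Theorem 1.9 of \cite{LLRZ}.

\begin{theorem}\label{thm:exist}
For every $a\in\ZZ^2$, exactly one element of $\cT$ is pointed at $a$ and
satisfies \eqref{eq:rec}.
\end{theorem}

\noindent This is the \emph{quantum greedy element} $X[a]=X[a_1,a_2]$.

\begin{corollary}\label{cor:inA}
The algebra $\cA_v(b,c)$ contains every $X[a]$.
\end{corollary}

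\begin{theorem}[Main Theorem]\label{thm:main}
The following hold for all $b,c\ge1$.

{\rm(a)} The family $\{X[a]\}_{a\in\ZZ^2}$ is a basis of $\cA_v(b,c)$ over
$\ZZ[v^{\pm1}]$.

{\rm(b)} Its elements are bar-invariant, and every choice of initial cluster
produces the same basis.

{\rm(c)} Every cluster monomial belongs to this basis.

{\rm(d)} A universally positive $X[a]$ is indecomposable.

{\rm(e)} Setting $v=1$ in $X[a_1,a_2]$ gives $x[a_1,a_2]$.
\end{theorem}

The main difficulty is that \eqref{eq:rec} prescribes two values on the line
$ca_1q=ba_2p$. In \cite{LLRZ}, each formula in turn is given priority on this
line, and the averages of the two resulting elements are shown to form a
basis over $\QQ[v^{\pm1}]$. An analysis of products in that basis shows that
the first discrepancy between the two elements grows linearly when $a$ is
dilated, and a degree argument in $v$ then forces it to vanish.

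We avoid all of these steps. Without the truncations $[\,\cdot\,]_+$, the
recurrence has a solution of the form $UX^{-a}U^{-1}$ for a power series $U$
(Lemma~\ref{lem:key}). The two formulas agree because the terms of $U$ on the
critical line commute with $X^{-a}$. The remaining assertions come from
looking at the smallest exponent of an element. We do not use the commutative
theory or root systems, and Theorem~\ref{thm:exist} is proved before anything
is known about bases or mutation invariance.

Several ingredients have earlier sources. Reading \eqref{eq:rec} as the
vanishing of coefficients in the adjacent clusters goes back to
\cite[Section 2]{LLZ}. Fock and Goncharov \cite{FG} expressed quantum
mutation as conjugation by a quantum dilogarithm. The series $U$ encodes a
two-factor case of the Kontsevich--Soibelman factorization by slopes
\cite{KS}, on which scattering diagrams are built. The use of a reflection
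and of support bounds in Section~\ref{sec:mutation} follows \cite{LLZ,LLRZ},
and the uniqueness argument there adapts one from
\cite[Section 2]{CGMMRSW}. What we add is the direct use of the factorization
to solve \eqref{eq:rec}, and the resulting short route to
Theorem~\ref{thm:main}.

Section~\ref{sec:inner} describes the two mutations of the initial cluster as
conjugations and rewrites the recurrence accordingly. Section~\ref{sec:exist}
proves Theorem~\ref{thm:exist} and Corollary~\ref{cor:inA}.
Section~\ref{sec:mutation} treats a change of cluster, and
Section~\ref{sec:basis} completes the proof of Theorem~\ref{thm:main}. The
Appendix (Section~\ref{sec:app}) proves the classical power series identity
that we need.

\section{Mutations as inner automorphisms}\label{sec:inner}

We work in the skew-field $\QQ(v)(\!(X_1)\!)(\!(X_2)\!)$ of iterated Laurent
series with $X_2X_1=v^2X_1X_2$. It contains $\cT$, and hence $\cF$. By a
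\emph{series} we mean an element $Y=\sum y_{ij}X^{(i,j)}$ in which both $i$
and $j$ are bounded below. The \emph{exponents} of $Y$ are the pairs $(i,j)$
with $y_{ij}\ne0$. Its \emph{row $j$} is $\sum_iy_{ij}t^i$ and its
\emph{column $i$} is $\sum_jy_{ij}t^j$, where $t$ is a commuting variable.
Put
\[
 B_{n,w}(t)=\sum_{k\ge0}\qb nkw t^k\qquad(n\in\ZZ).
\]
This series has constant term $1$, and for $n\ge0$ it is a monic polynomial
of degree $n$. By Lemma~\ref{lem:dilog}, $B_{-n,w}=B_{n,w}^{-1}$.

\begin{lemma}\label{lem:inner}
There are $\Psi_1\in\QQ(v)[[X_1^b]]$ and $\Psi_2\in\QQ(v)[[X_2^c]]$ with
constant term $1$ such that the automorphisms
\[
 \alpha(Y)=\Psi_1Y\Psi_1^{-1},\qquad\beta(Y)=\Psi_2Y\Psi_2^{-1}
\]
act on series as follows: $\alpha$ multiplies row $j$ by $B_{j,v^b}(t^b)$,
and $\beta$ multiplies column $i$ by $B_{i,v^c}(t^c)$.
\end{lemma}

\begin{proof}
Let $f$ be a power series. By \eqref{eq:product}, left and right
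multiplication by $f(X_1^b)$ multiply row $j$ by $f(v^{-bj}t^b)$ and
$f(v^{bj}t^b)$ respectively. Left and right multiplication by $f(X_2^c)$
multiply column $i$ by $f(v^{ci}t^c)$ and $f(v^{-ci}t^c)$ respectively. Take
$\Psi_1=E_{v^b}(X_1^b)^{-1}$ and $\Psi_2=E_{v^c}(X_2^c)$, with $E_w$ as in
Lemma~\ref{lem:dilog}.
\end{proof}

We will use two consequences repeatedly. Order $\ZZ^2$ lexicographically.

\smallskip
(F1) For $j\le0$, row $j$ of $Y$ is row $j$ of $\alpha(Y)$ times a monic
polynomial of degree $-bj$. The analogous statement holds for columns and
$\beta$.

(F2) The smallest exponent of a series $Y\ne0$ is also an exponent of
$\alpha(Y)$ and of $\beta(Y)$, since it comes first in both its row and its
column.
\smallskip

The exchange relations give $X_0=X^{(0,-1)}+X^{(b,-1)}$ and
$X_3=X^{(-1,0)}+X^{(-1,c)}$. Hence $\alpha(X_0)=X_2^{-1}$ and
$\beta(X_3)=X_1^{-1}$. As $\alpha$ fixes $X_1$ and $\beta$ fixes $X_2$, we
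obtain
\begin{equation}\label{eq:charts}
 \alpha\big(X_0^{(i,j)}\big)=X^{(j,-i)},\qquad
 \beta\big(X_2^{(i,j)}\big)=X^{(-j,i)}.
\end{equation}
Thus $\alpha(Y)$ and $\beta(Y)$ record the coefficients of $Y$ in the two
clusters adjacent to $\{X_1,X_2\}$, and Theorem~\ref{thm:BZ} becomes
\begin{equation}\label{eq:A}
 \cA_v(b,c)=\{Y\in\cT:\ \alpha(Y)\in\cT\text{ and }\beta(Y)\in\cT\}.
\end{equation}

\begin{lemma}\label{lem:vanish}
Let $Y$ be the series \eqref{eq:pointed}, let $(p,q)\ne(0,0)$, and put
$(i,j)=(-a_1+bp,-a_2+cq)$.

{\rm(1)} The first formula in \eqref{eq:rec} holds at $(p,q)$ if and only if
$(i,j)$ is not an exponent of $\alpha(Y)$ (when $j\le0$), or of $Y$ (when
$j\ge0$).

{\rm(2)} The second formula holds at $(p,q)$ if and only if $(i,j)$ is not an
exponent of $\beta(Y)$ (when $i\le0$), or of $Y$ (when $i\ge0$).
\end{lemma}

\begin{proof}
Since $(-1)^k\qb{n+k-1}{k}{w}=\qb{-n}{k}{w}$, the first formula reads
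\[
 \sum_{k=0}^p\qb{\min(j,0)}{k}{v^b}e(p-k,q)=0.
\]
The left side is the coefficient of $X^{(i,j)}$ in $\alpha(Y)$ for $j\le0$,
and in $Y$ for $j\ge0$. Part (2) is symmetric.
\end{proof}

\section{Solving the greedy recurrence}\label{sec:exist}

Fix $a\in\ZZ^2$ and consider the linear form
\[
 \lambda(i,j)=a_1j-a_2i.
\]
We have $\lambda(-a_1+bp,-a_2+cq)=ca_1q-ba_2p$. So \eqref{eq:rec} imposes its
first formula where $\lambda\le0$ and its second where $\lambda\ge0$.
Moreover, by \eqref{eq:product}, $X^\mu$ commutes with $X^{-a}$ whenever
$\lambda(\mu)=0$.

\begin{lemma}\label{lem:key}
There is a series $Z$ pointed at $a$, with coefficients in $\QQ(v)$, such
that $\lambda>0$ on the exponents of $\alpha(Z)-X^{-a}$ and $\lambda<0$ on
the exponents of $\beta(Z)-X^{-a}$.
\end{lemma}

\begin{proof}
We choose $U=\sum_{p,q\ge0}u(p,q)X^{(bp,cq)}$ with $u(0,0)=1$ so that, for
each $\mu=(bp,cq)\ne(0,0)$, the coefficient of $X^\mu$ vanishes
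\[
 \text{in }\Psi_1U\text{ if }\lambda(\mu)\le0,\qquad
 \text{in }\Psi_2U\text{ if }\lambda(\mu)>0.
\]
This is one equation for each $(p,q)\neq(0,0)$. It expresses $u(p,q)$ through
coefficients with smaller $p+q$, so $U$ exists. Put $Z=UX^{-a}U^{-1}$, which
is pointed at $a$.

The series $G=\Psi_1U$ has constant term $1$, and $\lambda\ge0$ on its
exponents. The same is then true of $G^{-1}=\sum_{n\ge0}(1-G)^n$. Now
\[
 \alpha(Z)-X^{-a}=\big(GX^{-a}-X^{-a}G\big)G^{-1}.
\]
The terms of $G$ with $\lambda=0$ cancel in the commutator, and
$\lambda(-a)=0$. Hence $\lambda>0$ on every exponent of the right side. The
series $\Psi_2U$ has $\lambda\le0$ on its exponents, and the same argument
gives the assertion about $\beta(Z)$.
\end{proof}

\begin{proposition}\label{prop:series}
Exactly one series $Y$ is pointed at $a$ and satisfies \eqref{eq:rec}. Its
coefficients lie in $\ZZ[v^{\pm1}]$, and its exponents have the following
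properties.

{\rm(i)} No exponent of $Y-X^{-a}$ has $i,j\ge0$.

{\rm(ii)} The exponents of $\alpha(Y)-X^{-a}$ with $j\le0$ satisfy
$a_2i<a_1j$.

{\rm(iii)} The exponents of $\beta(Y)-X^{-a}$ with $i\le0$ satisfy
$a_1j<a_2i$.
\end{proposition}

\begin{proof}
The only candidate is obtained by using the first formula in \eqref{eq:rec}
when $ca_1q\le ba_2p$ and the second otherwise. Its coefficients lie in
$\ZZ[v^{\pm1}]$. We must check that the two formulas give the same value at
each $(p,q)\ne(0,0)$ on the line $ca_1q=ba_2p$. Note that the first formula
gives $0$ if $cq\ge a_2$ or $p=0$, and the second gives $0$ if $bp\ge a_1$ or
$q=0$.

If $a_1\le0$, then either $a_2\le0$ or $p=0$, so both formulas give $0$. The
case $a_2\le0$ is symmetric.

Let $a_1,a_2>0$, and let $\Pi$ be the rectangle $0\le p\le a_1/b$,
$0\le q\le a_2/c$. The line passes through two opposite corners of $\Pi$. At
its points outside $\Pi$ we have $bp>a_1$ and $cq>a_2$, so again both
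formulas give $0$. Inside $\Pi$ the corresponding exponents have $i,j\le0$.
By Lemmas~\ref{lem:vanish} and~\ref{lem:key}, the coefficients of $Z$
therefore satisfy \eqref{eq:rec} throughout $\Pi$, including both formulas on
the line. The recurrence at a point of $\Pi$ involves only points of $\Pi$.
So our candidate coincides with $Z$ on $\Pi$, and the two formulas agree
there too.

Properties (i)--(iii) now follow from Lemma~\ref{lem:vanish}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist} and Corollary~\ref{cor:inA}]
Let $Y$ be the series of Proposition~\ref{prop:series}. A row $j<0$ of
$\alpha(Y)$ is zero unless $a_2>0$, and in that case it has finitely many
terms by (ii). By (F1), the rows $j<0$ of $Y$ are finite as well. In the same
way, (iii) shows that the columns $i<0$ of $\beta(Y)$ and of $Y$ are finite.
Only finitely many of these rows and columns are nonzero, and by (i) they
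contain every exponent of $Y$ except possibly $-a$. Hence $Y\in\cT$.

The rows $j\ge0$ of $\alpha(Y)$ are rows of $Y$ multiplied by polynomials, so
$\alpha(Y)\in\cT$. Likewise $\beta(Y)\in\cT$, and $Y\in\cA_v(b,c)$ by
\eqref{eq:A}.
\end{proof}

\begin{corollary}\label{cor:explicit}
We have
\[
 X[a]=\begin{cases}
 X^{-a}&\text{if }a_1,a_2\le0,\\
 \alpha^{-1}(X^{-a})&\text{if }a_1\le0\le a_2,\\
 \beta^{-1}(X^{-a})&\text{if }a_2\le0\le a_1.
 \end{cases}
\]
\end{corollary}

\begin{proof}
The first case is Proposition~\ref{prop:series}(i). If $a_1\le0\le a_2$, then
all exponents of $X[a]$ have $i\ge0$, hence $j\le0$ by (i). Also
$ca_1q-ba_2p\le0$ for all $p,q\ge0$, so (ii) gives $\alpha(X[a])=X^{-a}$. The
third case is symmetric.
\end{proof}

\section{Changing the initial cluster}\label{sec:mutation}

Since $X_3X_2=v^2X_2X_3$, there is a $\QQ(v)$-linear anti-automorphism
$\sigma$ of $\cF$ with $\sigma(X_1)=X_3$ and $\sigma(X_2)=X_2$. Applying it
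to the exchange relations shows inductively that $\sigma(X_m)=X_{4-m}$. So
$\sigma$ is an involution preserving $\cA_v(b,c)$, and
$\sigma(X^{(i,j)})=X_2^{(j,i)}$. Let $\rho$ be the linear map
$X^{(i,j)}\mapsto X^{(-i,j)}$. By \eqref{eq:charts}, for $Y\in\cA_v(b,c)$ we
have
\begin{equation}\label{eq:sigma}
 \beta\sigma(Y)=\rho(Y),\qquad\sigma(Y)=\rho\beta(Y),
\end{equation}
where the second identity is the first one applied to $\sigma(Y)$. Throughout
this section we write $a_1'=b[a_2]_+-a_1$.

\begin{lemma}\label{lem:edge}
If $a_2>0$, then the exponents of $X[a]-X^{(a_1',-a_2)}$ with $j<0$ satisfy
$a_2i+a_1'j<0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:series}(ii) and (F1), the exponents of
$X[a]-\alpha^{-1}(X^{-a})$ with $j<0$ satisfy $a_2(i+bj)<a_1j$, which is the
stated inequality. The element $\alpha^{-1}(X^{-a})$ lies in row $-a_2$ and
has last term $X^{(a_1',-a_2)}$. Its other exponents have $i<a_1'$, so they
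satisfy the inequality too.
\end{proof}

\begin{proposition}\label{prop:mutation}
For all $a\in\ZZ^2$ we have $\sigma(X[a_1,a_2])=X[a_1',a_2]$.
\end{proposition}

\begin{proof}
Put $Y=X[a_1,a_2]$ and $Y'=X[a_1',a_2]$. Both $\sigma$ and $a_1\mapsto a_1'$
are involutions, so it suffices to prove $\sigma(Y')=Y$ when $a_1\ge a_1'$.
If $a_2\le0$, then $a_1'=-a_1\le0$, and Corollary~\ref{cor:explicit} and
\eqref{eq:sigma} give $\sigma(Y')=\beta^{-1}(X^{-a})=Y$.

Now let $a_2>0$, so that $a_1>0$. We claim that both $W=Y$ and $W=\sigma(Y')$
have the following properties.
\begin{itemize}
\item[(A)] The exponents of $W$ with $i\ge0$ satisfy $j<0$.
\item[(B)] The exponents of $W$ with $j<0$ satisfy $a_2i+a_1'j\le0$.
\item[(C)] The exponents of $\beta(W)-X^{-a}$ with $i\le0$ satisfy
$a_1j<a_2i$.
\end{itemize}
For $W=Y$ they follow from Proposition~\ref{prop:series}(i),
Lemma~\ref{lem:edge}, and Proposition~\ref{prop:series}(iii).

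Let $W=\sigma(Y')$. Apply Proposition~\ref{prop:series}(i) and
Lemma~\ref{lem:edge} to $Y'$. They show that the exponents of
$Y'-X^{(a_1,-a_2)}$ with $i\ge0$ have $j<0$ and $a_2i+a_1j<0$. This is (C),
because $\beta(W)=\rho(Y')$. Next, $W=\rho\beta(Y')$. So all exponents of $W$
have $i\le a_1'$ and $j\ge-a_2$, and Proposition~\ref{prop:series}(iii) for
$Y'$ shows that
\begin{equation}\label{eq:right}
 a_2i+a_1'j<0\quad\text{for each exponent }(i,j)\ne(a_1',-a_2)
 \text{ of $W$ with }i\ge0.
\end{equation}
If $a_1'>0$, then \eqref{eq:right} gives (A) and the case $i\ge0$ of (B),
while the case $i<0$ of (B) is trivial. If $a_1'\le0$, then (B) holds because
$a_2i+a_1'j\le a_1'(a_2+j)\le0$. In this case an exponent with $i\ge0$ has
$i=a_1'=0$, so \eqref{eq:right} forces $j=-a_2$, which gives (A). This proves
the claim.

Suppose that $D=\sigma(Y')-Y\in\cA_v(b,c)$ is nonzero, and let $(i,j)$ be its
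smallest exponent. By (F2), $(i,j)$ is an exponent of $\alpha(D)$ and of
$\beta(D)$. Using (A) if $i>0$ and (C) if $i\le0$, we find that
\[
 j<0\qquad\text{and}\qquad a_1j<a_2i.
\]
Since $\alpha(D)\in\cT$, (F1) shows that $D$ has an exponent $(i^*,j)$ with
$i^*\ge i-bj$. Then $a_2i^*+a_1'j\ge a_2i-a_1j>0$, contradicting (B).
\end{proof}

\section{The basis property and the main theorem}\label{sec:basis}

\begin{proposition}\label{prop:basis}
The elements $X[a]$ form a $\ZZ[v^{\pm1}]$-basis of $\cA_v(b,c)$.
\end{proposition}

\begin{proof}
Their smallest exponents $-a$ are distinct, so they are linearly independent.

Let $Y\in\cA_v(b,c)$, and choose $N$ so that all its exponents have
$i,j\ge-N$. Run through the lattice points $(i,j)$ of the square $[-N,-1]^2$
in increasing order. At each one, subtract the multiple of $X[-i,-j]$ that
cancels the current coefficient of $X^{(i,j)}$. This preserves the lower
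bound and does not affect earlier points. So we may assume that $Y$ has no
exponent with $i,j<0$.

Write $Y=Y_0+Y_1+Y_2$, where $Y_0$ consists of the terms with $j<0$ and $Y_2$
of the terms with $i<0$. Then $\alpha(Y_0)$ consists of the rows $j<0$ of
$\alpha(Y)$. It therefore lies in $\cT$, and its exponents have $i\ge0>j$. By
Corollary~\ref{cor:explicit}, $Y_0$ is a $\ZZ[v^{\pm1}]$-linear combination
of the corresponding elements $\alpha^{-1}(X^{(i,j)})=X[-i,-j]$. The same
argument with $\beta$ applies to $Y_2$. Finally, $Y_1$ is a combination of
the monomials $X^{(i,j)}=X[-i,-j]$ with $i,j\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is Proposition~\ref{prop:basis}.

(b) Quantum binomial coefficients are invariant under $v\mapsto v^{-1}$, so
by induction the $e(p,q)$ are too. Hence $X[a]$ is bar-invariant.

The greedy elements of the cluster $\{X_m,X_{m+1}\}$ are defined by
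\eqref{eq:pointed} and \eqref{eq:rec} with $X_m^{(i,j)}$ in place of
$X^{(i,j)}$, and with $b$ and $c$ interchanged when $m$ is even. The
recurrence is symmetric under $(b,a_1,p)\leftrightarrow(c,a_2,q)$. Therefore
\[
 \sigma(X[a_1,a_2])=\sum_{p,q\ge0}e(p,q)X_2^{(-a_2+cq,\,-a_1+bp)}
\]
is the greedy element of $\{X_2,X_3\}$ pointed at $(a_2,a_1)$. By
Proposition~\ref{prop:mutation}, the clusters $\{X_1,X_2\}$ and $\{X_2,X_3\}$
thus have the same greedy elements. This holds for all $b$ and $c$, and
shifting the indices at most interchanges $b$ and $c$. So it holds for any
two consecutive clusters.

(c) By the first case of Corollary~\ref{cor:explicit}, the greedy basis of a
cluster contains the cluster monomials of that cluster. Now apply (b).

(d) Suppose that $X[a]=Y_1+Y_2$ with $Y_1$ and $Y_2$ universally positive,
and let $\mu$ be the smallest exponent of $Y_r$, for $r\in\{1,2\}$. By (F2),
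$\mu$ is an exponent of $Y_r$, $\alpha(Y_r)$, and $\beta(Y_r)$. By
\eqref{eq:charts} and positivity, no cancellation occurs in the sum or in its
images under $\alpha$ and $\beta$. So $\mu$ is an exponent of all three of
$X[a]$, $\alpha(X[a])$, and $\beta(X[a])$. At least one formula of
\eqref{eq:rec} holds at every $(p,q)\ne(0,0)$, so Lemma~\ref{lem:vanish}
forces $\mu=-a$. The coefficient $1$ of $X^{-a}$ in $X[a]$ is then a sum of
two nonzero elements of $\ZZ_{\ge0}[v^{\pm1}]$, which is impossible.

(e) At $v=1$, \eqref{eq:rec} becomes the recurrence that determines
$x[a_1,a_2]$.
\end{proof}

\section{Appendix: the quantum dilogarithm}\label{sec:app}

The following is a classical form of the $q$-binomial theorem. Here $w$ is an
indeterminate.

\begin{lemma}\label{lem:dilog}
There is a series $E_w(t)\in\QQ(w)[[t]]$ with constant term $1$ such that
\[
 \frac{E_w(w^nt)}{E_w(w^{-n}t)}=\sum_{k\ge0}\qb nkw t^k
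 \qquad\text{for all }n\in\ZZ.
\]
\end{lemma}

\begin{proof}
Put $E_w(t)=\sum_{k\ge0}\epsilon_kt^k$, where $\epsilon_0=1$ and
$(w^k-w^{-k})\epsilon_k=w^{1-k}\epsilon_{k-1}$. Then
$E_w(wt)=(1+t)E_w(w^{-1}t)$. The quotient $F(t)=\sum_k\gamma_kt^k$ in the
statement therefore satisfies
\[
 (1+w^{-n}t)F(wt)=(1+w^nt)F(w^{-1}t).
\]
Comparing coefficients of $t^k$ gives $[k]_w\gamma_k=[n-k+1]_w\gamma_{k-1}$.
Since $\gamma_0=1$, we conclude that $\gamma_k=\qb nkw$.
\end{proof}

\end{document}
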